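\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Countable powers of Corson compacta]{A direct construction of dense metrizable subspaces in countable powers of Corson compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Leiderman, Spadaro and Todorcevic: the countable power of a Corson compactum $X$ has a dense metrizable subspace exactly when it has $w(X)$ pairwise disjoint non-empty open subsets. The subspace is defined by a single formula, and we embed it explicitly into a metrizable product.
\end{abstract}

\section{Introduction}

The \emph{support} of a point $x \in \mathbb{R}^\Gamma$ is the set $\operatorname{supp}(x)=\{\gamma \in \Gamma: x(\gamma) \neq 0\}$, and $\Sigma(\mathbb{R}^\Gamma)$ is the subspace of $\mathbb{R}^\Gamma$ formed by the points of countable support. The compact subspaces of these spaces, and their homeomorphic copies, are the \emph{Corson compacta}.

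By a theorem of Shapirovskii \cite{Sh}, the $G_\delta$ points of a Corson compactum are dense. Leiderman \cite{Le} and Gruenhage \cite{Gr} found dense metrizable subspaces in all Gul'ko compacta, whereas Todorcevic \cite{To} constructed a Corson compactum with no such subspace. For countable powers there is an exact criterion, due to Leiderman, Spadaro and Todorcevic \cite[Theorem 1]{LST}: if $X$ is a Corson compactum, then $X^\omega$ has a dense metrizable subspace precisely when it has a disjoint family of non-empty open sets as large as the weight of $X$.

Their proof, the only earlier one we know, goes through $\pi$-bases. From the disjoint family they build a $\sigma$-disjoint $\pi$-base of the power. They then invoke Shapirovskii's theorem, together with White's theorem \cite{Wh} that a first-countable space with a $\sigma$-disjoint $\pi$-base has a dense metrizable subspace. For the converse they distinguish two cases according to the cofinality of the weight, and in one of them they use the Erd\H{o}s--Tarski theorem that a singular cellularity is attained (see \cite[4.1]{Ju}).

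We prove the same criterion without $\pi$-bases, White's theorem or the Erd\H{o}s--Tarski theorem. The disjoint family lets each point of a dense set serve as a code for a finite sequence of such points. The sequences in which all but finitely many terms code their own predecessors then form a dense metrizable subspace. The converse follows, with no division into cases, from the fact that $X^\omega$ is homeomorphic to its square. We also prove the two classical facts about Corson compacta that we need, so only textbook results are quoted.

The idea of using later coordinates to record information about earlier ones is not ours. In \cite[Lemma 2]{LST} it is applied to open boxes, and Juh\'asz and Szentmikl\'ossy \cite{JS} use a coding of this kind to find dense $\sigma$-discrete subsets of powers. Our observation is that coding the initial segments of a point, again and again along that point, yields metrizability directly. We verify this by a diagonal map into a countable product, as in the classical metrization theorems.

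Spaces are Hausdorff throughout, and our terminology follows \cite{En}.

\section{Countable powers of Corson compacta}

We write $w(X)$ for the least cardinality of a base of $X$ and $d(X)$ for the least cardinality of a dense subset. A family of non-empty open sets is \emph{cellular} if its members are pairwise disjoint, and $\hat{c}(X)$ is the least cardinal that is not the size of a cellular family in $X$. Thus $\hat{c}(X)>\kappa$ means that $X$ has a cellular family of size $\kappa$. A point $x$ is a \emph{$G_\delta$ point} if $\{x\}$ is a $G_\delta$ set.

Both parts of our first lemma are known, the second being Shapirovskii's theorem. We claim no novelty for the proofs either.

\begin{lemma} \label{LemCorson}
Let $K$ be an infinite Corson compactum. Then:
\begin{enumerate}
\item \label{weight} $w(K) \leq d(K)$.
\item \label{points} The $G_\delta$ points of $K$ are dense in $K$.
\end{enumerate}
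\end{lemma}

\begin{proof}
Assume that $K \subset \Sigma(\mathbb{R}^\Gamma)$.

(\ref{weight}) Let $A$ be dense in $K$ and put $\Delta=\bigcup_{a \in A} \operatorname{supp}(a)$. Since $A$ is infinite, $|\Delta| \leq |A|$. Every coordinate outside $\Delta$ vanishes on $A$, and hence on $K$. So $K$ embeds into $\mathbb{R}^\Delta$, and $w(K) \leq |A|$.

(\ref{points}) Given an open set $U \subset K$ and $p \in U$, fix a finite $F \subset \Gamma$ such that $U$ contains every point of $K$ agreeing with $p$ on $F$. For $x \in K$, let
$$E(x)=\{y \in K: y \textrm{ agrees with } x \textrm{ on } F \cup \operatorname{supp}(x)\}.$$
This is a closed $G_\delta$ set containing $x$. If $y \in E(x)$, then $\operatorname{supp}(x) \subset \operatorname{supp}(y)$ and so $E(y) \subset E(x)$. By compactness, a chain of sets of this form has a common point $y$, and then $E(y)$ is a lower bound for the chain. Zorn's Lemma therefore gives a minimal $E(x) \subset E(p) \subset U$. If $y \in E(x)$, minimality gives $x \in E(y)$, so $x$ and $y$ agree on both supports and are equal. Hence $\{x\}=E(x)$ is a $G_\delta$ subset of $K$ contained in $U$.
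\end{proof}

The next lemma contains the construction. For a sequence $x=(x_n)_{n<\omega}$ we write $x|n=(x_0, \dots, x_{n-1})$.

\begin{lemma} \label{LemCode}
Let $Y$ be an infinite compact space whose $G_\delta$ points are dense. If $\hat{c}(Y)>w(Y)$, then $Y^\omega$ has a dense metrizable subspace.
\end{lemma}

\begin{proof}
Extend a cellular family of size $w(Y)$ to a maximal cellular family $\mathcal{U}$. The open set $\bigcup \mathcal{U}$ is dense, so it contains a dense set $D$ of at most $w(Y)$ many $G_\delta$ points. Let $S$ be the set of finite sequences from $D$, with the discrete topology. Since $|S| \leq w(Y) \leq |\mathcal{U}|$ and $D$ meets every $U \in \mathcal{U}$, there is a surjection $c: D \to S$ that is constant on each $D \cap U$. In particular, $c$ is locally constant. Define
$$M=\{x \in D^\omega: c(x_n)=x|n \textrm{ for all but finitely many } n\}.$$
Every member of $S$ extends to a point of $M$: keep choosing $x_n \in c^{-1}(x|n)$. Hence $M$ is dense in $Y^\omega$.

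For $s \in S$ of length $n$, the set $[s]=\{y \in Y^\omega: y|n=s\}$ is a closed $G_\delta$ in the compact space $Y^\omega$. It is therefore the zero set of a continuous function $f_s: Y^\omega \to [0,1]$ (see \cite[1.5.12]{En}). Define $\varphi_n: M \to S \times [0,1]$ by
$$\varphi_n(x)=\bigl(c(x_n),\, f_{c(x_n)}(x)\bigr).$$
Each $\varphi_n$ is continuous, because $x \mapsto c(x_n)$ is locally constant. We claim that $\varphi=(\varphi_n)_{n<\omega}$ embeds $M$ into the metrizable space $(S \times [0,1])^\omega$.

Let $x \in M$ and let $W$ be an open neighbourhood of $x$ in $Y^\omega$. Take $n$ so large that $s=x|n$ satisfies both $c(x_n)=s$ and $[s] \subset W$. The function $f_s$ is positive on the compact set $Y^\omega \setminus W$, so it is at least some $\epsilon>0$ there. Since $\varphi_n(x)=(s,0)$, we get
$$x \in \varphi_n^{-1}\bigl(\{s\} \times [0,\epsilon)\bigr) \subset W.$$
As $x$ and $W$ were arbitrary, $\varphi$ is one-to-one and its inverse is continuous.
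\end{proof}

\begin{theorem}[Leiderman, Spadaro and Todorcevic \cite{LST}] \label{ThmMain}
For every Corson compactum $X$, the following are equivalent:
\begin{enumerate}
\item \label{metr} $X^\omega$ has a dense metrizable subspace.
\item \label{cell} $\hat{c}(X^\omega)>w(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $X$ is finite, then $X^\omega$ is metrizable and the fibres of its first projection form a cellular family of size $|X|=w(X)$, so both statements hold. Let $X$ be infinite and put $Y=X^\omega$. Then $w(Y)=w(X)$, and both $Y^\omega$ and $Y \times Y$ are homeomorphic to $Y$. Moreover $Y$ is a Corson compactum, since $\Sigma(\mathbb{R}^\Gamma)^\omega \subset \Sigma(\mathbb{R}^{\Gamma \times \omega})$.

If (\ref{cell}) holds, then Lemmas \ref{LemCorson}(\ref{points}) and \ref{LemCode} give a dense metrizable subspace of $Y^\omega$, which proves (\ref{metr}).

Conversely, let $M$ be dense in $Y$ and fix a compatible metric on $M$. For each $n<\omega$, choose a maximal set $A_n \subset M$ whose distinct points are at distance at least $2^{-n}$. The set $A=\bigcup_n A_n$ is dense in $M$, hence in $Y$, so $|A| \geq w(X)$ by Lemma \ref{LemCorson}(\ref{weight}). For $a \in A_n$, let $O_{n,a}$ be an open subset of $Y$ whose trace on $M$ is the open ball of radius $2^{-n-1}$ about $a$. For fixed $n$ these balls are pairwise disjoint, and so are the sets $O_{n,a}$, because $M$ is dense. Like every infinite Hausdorff space, $Y$ has an infinite cellular family $\{V_n: n<\omega\}$. Then
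$$\{V_n \times O_{n,a}: n<\omega,\ a \in A_n\}$$
is a cellular family in $Y \times Y$ of size at least $|A| \geq w(X)$, which proves (\ref{cell}).
\end{proof}

\section{Concluding remarks}

The embedding into a $\Sigma$-product was needed only for Lemma \ref{LemCorson}. If an infinite compact space $X$ satisfies the two conclusions of that lemma, then so does $X^\omega$: indeed $w(X^\omega)=w(X) \leq d(X) \leq d(X^\omega)$, and a sequence of $G_\delta$ points of $X$ is a $G_\delta$ point of $X^\omega$. The same proof therefore gives Theorem \ref{ThmMain} for every compact space $X$ with $d(X)=w(X)$ and a dense set of $G_\delta$ points.

Lemma 2 of \cite{LST} also produces $\sigma$-disjoint $\pi$-bases in certain products $X \times Y^\mu$, where $\mu$ may be uncountable. That statement goes beyond what Theorem \ref{ThmMain} requires, and we have neither used nor reproved it.

\end{document}
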